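\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sLap}{(-\Delta)^s}
\newcommand{\Hu}{\mathcal H}
\newcommand{\ut}{\tilde u}
\newcommand{\wt}{\tilde w}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Monotone waves for fractional Allen-Cahn equations]{Classification of monotone traveling waves for bistable fractional Allen-Cahn equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\sLap u-cu_z=f(u)$ with a bistable nonlinearity $f$, for every $0<s<1$. In the plane we classify all traveling waves with $|u|\le1$ and $u_z<0$, without any condition at infinity. Besides planar fronts there is, up to translation, exactly one for each speed above the planar speed, and it is even. In every dimension we prove the existence and uniqueness of the axially symmetric wave.

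The balanced case is included. There the level sets grow like $r^{1+2s}$, $r^2/\log r$ or $r^2$, with explicit constants. One blow-up estimate for the distance between two interfaces yields the shape, the uniqueness and the symmetry.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Traveling waves with local diffusion}
A traveling wave of $v_t-\Delta v=f(v)$ is a solution $v=u(x,z-ct)$. We write $X=(x,z)\in\R^{n-1}\times\R$ and $r=|x|$, with $n\ge2$. Throughout, $f\in C^2(\R)$ is bistable: for some $t_0\in(-1,1)$,
\[
\begin{cases}
f(\pm1)=f(t_0)=0,\qquad f'(\pm1)<0<f'(t_0),\\
f<0\ \text{in }(-1,t_0),\qquad f>0\ \text{in }(t_0,1).
\end{cases}
\]
We call $f$ \emph{balanced} if $\int_{-1}^1f=0$.

For unbalanced $f$ there are V-shaped \cite{NT}, conical \cite{HMR1} and pyramidal \cite{T1} waves. Hamel, Monneau and Roquejoffre \cite{HMR2} proved the uniqueness of axially symmetric waves with Lipschitz level sets, and classified two-dimensional waves under conditions at infinity. Guo and Wang \cite{GW} characterized the fronts with finitely many facets.

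For balanced $f$ the planar front is at rest. Nevertheless, Chen, Guo, Hamel, Ninomiya and Roquejoffre \cite{CGHNR} found axially symmetric waves of every positive speed. Whether monotone waves must be symmetric is a parabolic counterpart of De Giorgi's conjecture. Gui \cite{G} proved this in the plane, and Taniguchi \cite{T2} disproved it in higher dimensions. We know of no uniqueness theorem for the balanced waves.

\subsection{Fractional Laplacian}
For $0<s<1$ let
\[
\sLap u(X)=C_{n,s}\,\mathrm{P.V.}\!\int_{\R^n}\frac{u(X)-u(Y)}{|X-Y|^{n+2s}}\,dY,
\qquad C_{n,s}=\frac{4^ss\,\Gamma(\frac n2+s)}{\pi^{n/2}\Gamma(1-s)} .
\]
On functions of fewer variables it reduces to the operator in those variables. We put $\|u\|_{\dot H^s}^2=\frac{C_{n,s}}2\iint|u(X)-u(Y)|^2|X-Y|^{-n-2s}$ and $\langle X\rangle=(1+|X|^2)^{1/2}$. The linear estimates that we need are collected in Appendix \ref{appA}.

\subsection{The one-dimensional profile}
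The following result is due to Gui and Zhao \cite{GZ}; see also \cite{CS} for balanced $f$.

\begin{thm}[One-dimensional profile]\label{1D}
There is a unique pair $(k,\Phi)$ with
\[
(-\p^2)^s\Phi-k\Phi'=f(\Phi),\qquad \Phi'<0,\qquad\Phi(\pm\infty)=\mp1,\qquad\Phi(0)=0.
\]
The speed $k$ has the sign of $\int_{-1}^1f$, and $|\Phi'(y)|\le C\langle y\rangle^{-1-2s}$.
\end{thm}

\subsection{Traveling waves with nonlocal diffusion}
We consider
\begin{equation}\label{eq}
Au:=\sLap u-cu_z=f(u),\qquad |u|\le1\quad\text{in }\R^n .
\end{equation}
A \emph{front} is a solution with $u_z<0$. It is \emph{axially symmetric} if it depends only on $(r,z)$ and is nondecreasing in $r$.

Replacing $u(x,z)$ by $-u(x,-z)$ and $f(t)$ by $-f(-t)$ reverses the signs of $c$ and $k$. We may and do assume that \emph{$k\ge0$, and that $c>0$ if $k=0$}. This leaves out only the case $c=k=0$, which is De Giorgi's problem and is settled in the plane \cite{CS}. For $c\ge k$ we have the planar solutions
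\[
\Pi_\pm(X)=\Phi\Big(\mp\alpha x_1+\frac kc z\Big),\qquad \alpha=\sqrt{1-k^2/c^2}.
\]

Chan and Wei \cite{CW} constructed pyramidal waves of \eqref{eq} in $\R^3$ for $s>1/2$ and $c>k>0$. In the same range, Ma and Wang \cite{MW} obtained axially symmetric ones; see \cite{A} for references on stability. To our knowledge, no wave with $k=0<c$ and no classification theorem was known for any $s<1$.

Our results hold for all $0<s<1$.

\begin{thm}[Existence and uniqueness]\label{main1}
Let $n\ge2$ and $c>k\ge0$. Then \eqref{eq} has an axially symmetric front $U_c$, and it is unique up to vertical translation. It satisfies $U_c\to\mp1$ as $z\to\pm\infty$ and $U_c\to1$ as $r\to\infty$.
\end{thm}

\begin{thm}[Classification in the plane]\label{main2}
Let $n=2$ and let $u$ be a front. Then $c\ge k$, and up to a translation one of the following holds:
\begin{enumerate}
\item $k>0$, and $u=\Pi_+$ or $u=\Pi_-$;
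\item $c>k$, and $u=U_c$. In particular $u$ is even in $x$.
\end{enumerate}
\end{thm}

\begin{thm}[Shape]\label{main3}
Let $r=w(z)$ be the zero level set of $U_c$. If $k>0$, then $w'(z)\to k/\sqrt{c^2-k^2}$ as $z\to\infty$. If $k=0$, then
\[
w'(z)=(\gamma+o(1))\,\vartheta(w(z))\qquad\text{as }z\to\infty,
\]
where $\vartheta$, the constant $\gamma>0$ and the resulting shape are as follows:
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{l|c|c|c}
&\vartheta(\rho)&c\gamma\int\Phi'^2&\text{zero level set}\\ \hline
n=2\text{ or }s<\frac12&\rho^{-2s}&2C_{n-1,s}H&z\sim \dfrac{r^{1+2s}}{(1+2s)\gamma}\\
n\ge3,\ s=\frac12&\rho^{-1}\log\rho&2(n-2)/\pi&z\sim \dfrac{r^2}{2\gamma\log r}\\
n\ge3,\ s>\frac12&\rho^{-1}&(n-2)s\|\Phi\|^2_{\dot H^s}&z\sim \dfrac{r^2}{2\gamma}
\end{array}
\]
Here $H=2\int_{\{\xi_1<1<|\xi|\}}|\xi-e_1|^{1-n-2s}d\xi$ is the fractional mean curvature of the unit ball of $\R^{n-1}$.
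\end{thm}

Theorem \ref{main2} assumes nothing about the limits or the level sets of $u$. In this form it is false for $s=1$, because of the fronts that join $t_0$ to $1$. It is also false in $\R^3$, where $U_c(x_1,z)$ and the pyramids of \cite{CW} are further examples. We do not classify non-symmetric fronts for $n\ge3$, and our proofs do not cover $s=1$.

\section{Motivation}

Let $k=0$, and suppose that the section of $\{u<0\}$ at height $z$ is a ball of large radius $w(z)$. The layer $\Phi(w(z)-r)$ fails to solve \eqref{eq} mainly by two terms. One is the transport term $cw'|\Phi'|$. The other has size $\vartheta(w)$ and comes from the region between the ball and its tangent half-space. Orthogonality to $\Phi'$ suggests Theorem \ref{main3}. The three regimes are those of the sharp interface limit studied by Imbert and Souganidis \cite{IS}.

This law is too coarse to give uniqueness. Two functions that obey it can drift infinitely far apart in the vertical direction, and then the sliding method \cite{BN} cannot start. We do not compute further terms. Instead we let $\tau$ be the vertical shift that carries the level sets of one front to those of another, and show that its oscillation at unit scale is $O(z^{-1-s})$. If this failed, a blow-up at well chosen points, in the spirit of \cite{S}, would produce a solution of the equation linearized at $\Pi_+$ that grows at most linearly along the interface and is not a multiple of $\Phi'$. The drift excludes such solutions. Hence $\tau$ converges, and sliding applies.

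The same estimate gives Theorem \ref{main3} when the second front is replaced by a cylindrical layer. When it is replaced by a mirror image of $u$, the estimate shows that the midpoints of the sections converge. Moving planes then give the symmetry, as in \cite{G}.

\section{Limits of translates}

Let $e$ be the unit vector in the $z$ direction and $\kappa(X)=\langle X\rangle^{-n-2s}$. All solutions, sub-solutions and super-solutions take values in $[-1,1]$. Solutions are uniformly bounded in $C^{2,\beta}$ (Appendix \ref{appA}), so their translates subconverge in $C^2_{\rm loc}$ to solutions.

Fix $\delta,\mu\in(0,1)$ such that $f'(t)\le-\mu$ for $1-\delta\le|t|\le1$. Let $J=[-1+\delta,1-\delta]$, and let $T:[-1,1]\to J$ be the nearest point projection. Given $u$ and $\ut$, we write $f(u)-f(\ut)=b\,(u-\ut)$ with $b=\int_0^1f'(\ut+t(u-\ut))\,dt$. Then
\begin{equation}\label{trunc}
b\,|u-\ut|\le-\mu|u-\ut|+C|T(u)-T(\ut)| .
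\end{equation}

\begin{lem}[Comparison]\label{comp}
Let $\underline u$ be a sub-solution and $\bar u$ a super-solution with $T(\underline u)\le T(\bar u)$. Then $\underline u<\bar u$ or $\underline u\equiv\bar u$.
\end{lem}

\begin{proof}
Where $\underline u>\bar u$ we have $T(\underline u)=T(\bar u)$, hence $b\le-\mu$. Apply Lemma \ref{lin}(d) and then (b) to $\bar u-\underline u$.
\end{proof}

\begin{lem}\label{two}
\textup{(i)} Let $c>k$. If a sub-solution $U$ satisfies $U\le-1+\delta$ in a half-space $\{z\ge Z\}$, then $U\equiv-1$.

\textup{(ii)} If a solution $V=V(x)$ tends to $1$ as $|x|\to\infty$, then $V\equiv1$.
\end{lem}

\begin{proof}
(i) The function $\Phi(z-a)$ is a super-solution, and for large $a$ Lemma \ref{comp} gives $U\le\Phi(z-a)$. Since $\Phi(z-a+(c-k)t)$ solves $v_t+Av=f(v)$, it lies above $U$ for all $t>0$. Let $t\to\infty$.

(ii) The function $\Phi(x_1-a)$ is a sub-solution because $k\ge0$. By Lemma \ref{comp}, it lies strictly below $V$ as soon as $T(\Phi(x_1-a))\le T(V)$ on the compact set $\{V\le1-\delta\}\subset\R^{n-1}$. Thus the set of $a$ for which it lies below $V$ is nonempty, closed and open. Let $a\to\infty$.
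\end{proof}

Let $\Hu(u)$ be the set of locally uniform limits of translates of $u$. If $U\in\Hu(u)$, then $\Hu(U)\subset\Hu(u)$. If $u$ is a front, Lemma \ref{lin}(b) shows that each $U\in\Hu(u)$ is a front or is independent of $z$. We write $U^\pm=\lim_{z\to\pm\infty}U$, which again belongs to $\Hu(u)$.

The next lemma excludes the state $t_0$. It reflects the absence of fractional KPP fronts \cite{CR}.

\begin{lem}\label{hull}
Let $u$ be a front, and let $V\in\Hu(u)$ depend only on $x_1$. Then either $V\equiv\pm1$, or $k=0$ and $V$ is a translate of $\Phi(\pm x_1)$.
\end{lem}

\begin{proof}
The function $\phi=-u_z>0$ satisfies $\sLap\phi=f'(u)\phi+c\phi_z$. Let $\eta\in C_c^\infty(\R^n)$. Picone's inequality $\int\eta^2\sLap\phi/\phi\le\|\eta\|^2_{\dot H^s}$, applied to translates of $\eta$, gives
\[
\|\eta\|_{\dot H^s}^2\ge\int\big(f'(u)+c\,\p_z\log\phi\big)(X+te)\,\eta(X)^2\,dX .
\]
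By \eqref{harnack}, $|\log\phi(X+Le)-\log\phi(X)|\le C\log L$ for $L\ge2$. Averaging over $t\in[0,L]$ we get
\[
\|\eta\|_{\dot H^s}^2\ge\frac1L\int_0^L\!\!\int f'(u(X+te))\,\eta^2\,dX\,dt-\frac{C\log L}L\int\eta^2 .
\]
This inequality holds for all translates of $u$, hence for $V$. Letting $L\to\infty$ shows that $V$ is stable: $\|\eta\|_{\dot H^s}^2\ge\int f'(V)\eta^2$. Since $f'(t_0)>0$, the constant $t_0$ is not in $\Hu(u)$.

Cutting off slowly in the other variables, we see that $V$ is stable as a solution in $\R^2$. By a theorem of Cabr\'e and Sire \cite{CS}, a bounded stable solution of $\sLap V=f(V)$ in $\R^2$ is one-dimensional, and is constant or has nowhere vanishing derivative. The limits of $V$ are constants in $\Hu(u)$, so they equal $\pm1$. The uniqueness in Theorem \ref{1D} completes the proof.
\end{proof}

We now use the extremal directions of monotonicity; compare \cite{HMR2}.

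\begin{lem}\label{planar}
Let $u$ be a front, and let $U\in\Hu(u)$ depend only on $(x_1,z)$ and take some value in $J$. Then $c\ge k$. Either $U$ is a translate of $\Pi_+$ or $\Pi_-$, or $c>k$ and both $\Pi_+$ and $\Pi_-$ belong to $\Hu(U)$.
\end{lem}

\begin{proof}
By Lemma \ref{hull}, $\nabla V(X)\ne0$ whenever $V\in\Hu(U)$ and $V(X)\in J$. On $\Lambda=\{U\in J\}$ write $-\nabla U=|\nabla U|(\cos\beta,\sin\beta)$ with $\beta\in[0,\pi]$. Let $\beta_*$ and $\beta^*$ be the infimum and supremum of $\beta$ on $\Lambda$.

For $\mathbf d=(\sin\beta_*,-\cos\beta_*)$ we have $\p_{\mathbf d}U\ge0$ on $\Lambda$, and therefore everywhere by Lemma \ref{lin}(d). Translating along a minimizing sequence gives $V\in\Hu(U)$ with $V(0)\in J$, $\p_{\mathbf d}V\ge0$ and $\p_{\mathbf d}V(0)=0$. By Lemma \ref{lin}(b), $V=g(x_1\cos\beta_*+z\sin\beta_*)$ with $g'(0)<0$. In fact $g'<0$ everywhere: either $V$ is a front, or Lemma \ref{hull} applies. The limits of $g$ are $\pm1$ by Lemma \ref{hull}. Theorem \ref{1D} now gives $c\sin\beta_*=k$ and $g=\Phi(\cdot+a)$. In particular $c\ge k$.

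The same holds for $\beta^*$. If $\beta_*<\beta^*$, we are in the second case. If $\beta_*=\beta^*$, then $\p_{\mathbf d}U\equiv0$ and $U$ is a translate of $V$.
\end{proof}

In view of this lemma, we assume from now on that $c>k$.

\section{The axially symmetric front}

For an axially symmetric front and $\lambda\in J$, let $w(z,\lambda)$ be the radius of the ball $\{x:u(x,z)<\lambda\}$, with $w=0$ if the ball is empty. Put $w(z)=w(z,0)$ and $P(z)=(w(z)e_1,z)$.

\begin{prop}\label{axi}
Let $u$ be an axially symmetric front. Then $u^\pm=\mp1$, $u\to1$ as $r\to\infty$, and
\begin{gather}
\{u\le1-\delta\}\cap\{z\le Z\}\ \text{is compact for every }Z,\label{cpt}\\
u(\cdot+P(z))\to\Pi_+\ \text{in }C^2_{\rm loc}\text{ as }z\to\infty.\label{conv}
\end{gather}
\end{prop}

\begin{proof}
The limits of $u^\pm$ as $r\to\infty$ equal $1$ or $-1$ by Lemma \ref{hull}. By radial monotonicity and Lemma \ref{two}(ii), $u^\pm$ are constant. Hence $u^\pm=\mp1$.

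The function $V(z)=\lim_{r\to\infty}u$ lies in $\Hu(u)$, so $V(+\infty)=\pm1$. If $V(+\infty)=-1$, Lemma \ref{two}(i) would give $u\le V\equiv-1$. Thus $V\equiv1$, and \eqref{cpt} follows by monotonicity.

Since $u^+=-1$, we have $w(z)\to\infty$. So every limit $U$ of $u(\cdot+P(z))$ depends only on $(x_1,z)$, is nondecreasing in $x_1$, and vanishes at $0$. Then $\Pi_-\notin\Hu(U)$, and Lemma \ref{planar} gives $U=\Pi_+$.
\end{proof}

It follows that $w$ is $C^1$ on $[Z_0,\infty)\times J$ for some $Z_0\ge1$, with $\p_zw>0$. Moreover, as $Z\to\infty$,
\begin{equation}\label{first}
w(Z+h,\lambda)-w(Z)\to\frac{kh/c-\Phi^{-1}(\lambda)}{\alpha},\qquad \p_zw(Z+h,\lambda)\to\frac k{c\alpha},
\end{equation}
locally uniformly in $(h,\lambda)\in\R\times J$.

\begin{prop}\label{exist}
There exists an axially symmetric front.
\end{prop}

\begin{proof}
We force the negative phase on a half-cylinder and follow it downstream. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Let $g\ge0$ be smooth, with $g=0$ on $[-1,-1+\delta]$ and $g>f$ on $(-1,1]$. For $R>1$ consider
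\begin{equation}\label{pin}
Au=f(u)-\chi(z)\chi(R-r)g(u).
\end{equation}
The constant $1$ is a super-solution. For $a$ large, $\underline u=\Phi(-\alpha x_1+kz/c+R+a)$ is at most $-1+\delta$ on $\{z\ge0,\ r\le R\}$, so it solves \eqref{pin}.

Add $Mu$ to both sides, with $M$ so large that the right side increases with $u$, and iterate starting from $1$. The kernel of $(A+M)^{-1}$ is positive, and for each $z$ it is radial and nonincreasing in $r$. Hence every iterate is nonincreasing in $z$, radial, and nondecreasing in $r$. The iterates decrease to a solution $u_R\ge\underline u$ of \eqref{pin} with the same properties. Its limit $u_R^-$ solves \eqref{eq}, and it tends to $1$ as $r\to\infty$ because $u_R\ge\underline u$. By Lemma \ref{two}(ii), $u_R^-\equiv1$.

Next, $u_R\to-1$ locally uniformly as $R\to\infty$. Indeed, take any limit and let $V(z)$ be its limit as $r\to\infty$. Then $AV=f(V)-\chi(z)g(V)\le f(V)$. The number $V(+\infty)$ is a zero of $f-g$, so it equals $-1$. By Lemma \ref{two}(i), $V\equiv-1$.

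Fix $\lambda\in(t_0,1)$. For large $R$ there is $z_R$ with $u_R(0,z_R)=\lambda$, and $z_R\to-\infty$. A limit $U$ of $u_R(\cdot+z_Re)$ solves \eqref{eq} and has $U(0)=\lambda$. Since $U^-\ge\lambda>t_0$, the limit of $U^-$ as $r\to\infty$ is $1$, so $U^-\equiv1$. Thus $U_z\not\equiv0$, and $U_z<0$ by Lemma \ref{lin}(b).
\end{proof}

\section{Fronts in the plane}

\begin{prop}\label{plane}
Let $n=2$, and let $u$ be a front that is not a translate of $\Pi_\pm$. Then \eqref{cpt} holds. There is $Z_0\ge1$ such that, for $z\ge Z_0$ and $\lambda\in J$, the set $\{x:u(x,z)<\lambda\}$ is a bounded interval $(w_-(z,\lambda),w_+(z,\lambda))$ with continuous endpoints. Moreover, $u(\cdot+(w_\pm(z,0),z))\to\Pi_\pm$ as $z\to\infty$.
\end{prop}

\begin{proof}
\emph{Step 1. Let $U\in\Hu(u)$. If $U\ge0$ everywhere, then $U\equiv1$. If $U\le0$ in a half-plane $\{z\ge Z\}$, then $U\equiv-1$.}

If $U\ge0$, then $U^+\equiv1$ by Lemma \ref{hull}, so $U\equiv1$. Likewise, an element of $\Hu(u)$ that is nonpositive everywhere equals $-1$. So under the second hypothesis $U\to-1$ uniformly as $z\to\infty$, and Lemma \ref{two}(i) applies.

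\emph{Step 2. There is $\ell>0$ such that, for all $a<b$ and all $z$,}
\begin{equation}\label{Q}
u(a,z)\le0\ \text{ and }\ u(b,z)\le0\quad\Longrightarrow\quad u(\cdot,z+\ell)<0\ \text{ on }[a,b].
\end{equation}

Suppose that this fails with $\ell=j$ at $a_j,b_j,z_j$. The function $u^+$ is monotone by Lemma \ref{hull} and negative at $a_j$ and $b_j$, so it is negative on $[a_j,b_j]$. Hence there is $z_j'\ge z_j+j$ with $\max_{[a_j,b_j]}u(\cdot,z_j')=0$, and the maximum is attained at an interior point $x_j$. Along a subsequence, $u(\cdot+(x_j,z_j'))\to U$, $a_j-x_j\to a\in[-\infty,0]$ and $b_j-x_j\to b\in[0,\infty]$.

We have $U(0)=U_x(0)=0$, so $U$ is a front by Lemma \ref{hull}, and $U^-(0)>0$. Also $U\le0$ in $(a,b)\times[0,\infty)$. If $b$ is finite, then $U(b,z)\le0$ for all $z$, so $U^-(b)\le0$. In that case $U^-$ is decreasing, and $U\le U^-\le0$ for $x\ge b$. The same argument applies to $a$. Thus $U\le0$ in $\{z\ge0\}$, contrary to Step 1.

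\emph{Step 3. The sets $N(z)=\{x:u(x,z)\le0\}$ are bounded, and \eqref{cpt} holds.}

By Lemma \ref{planar}, $\Pi_\pm\in\Hu(u)$. Suppose that some $N(Z)$ is unbounded above. By \eqref{Q}, $u<0$ in a quadrant $\{x\ge x_0,\ z\ge Z+\ell\}$. Step 1 then shows that $u(x,z)\to-1$ as $x\to+\infty$, for every $z$. On the other hand, since $\Pi_+\in\Hu(u)$, there are $a<x$ and $z$ with $u(a,z)<0<u(x,z+\ell)$. This contradicts \eqref{Q}. Using $\Pi_-$, we see in the same way that $N(Z)$ is bounded below.

Now $u^->0$ outside a bounded set, so $u^-\equiv1$ by Lemma \ref{hull}. Since $N(z)$ increases with $z$, it is empty for very negative $z$. Hence every limit of $u(\cdot+X_j)$ with $|X_j|\to\infty$ and $z_j\le Z$ is nonnegative. By Step 1 it equals $1$, and \eqref{cpt} follows.

\emph{Step 4. If $u(x_j,z_j)\in J$ and $z_j\to\infty$, then every limit $U$ of $u(\cdot+(x_j,z_j))$ is a translate of $\Pi_+$ or $\Pi_-$.}

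If $x_j$ is bounded, then $U$ is a translate of $u^+$, and Lemma \ref{hull} applies. So let $x_j\to+\infty$, say, and suppose that $U$ is not planar. Then $U$ is a front, Step 3 applies to it, and $U(x_0,z_0)<0$ at some point. Fix $(x^*,z^*)$ with $u(x^*,z^*)<0$. Applying \eqref{Q} with $a=x^*$, $b=x_j+x_0$ and $z=z_j+z_0$, we get $U(x,z_0+\ell)\le0$ for all $x\le x_0$. This contradicts Step 3 for $U$.

\emph{Step 5. Conclusion.} By Steps 3 and 4, for large $z$ the set $\{x:u(x,z)\in J\}$ consists of finitely many intervals, in each of which $u(\cdot,z)$ crosses $J$ with nonzero derivative. There is at least one, since $u(x^*,z)<0$. Downward and upward crossings alternate, and the first is downward. Near an upward crossing $u$ is close to a translate of $\Pi_+$. So there are $a<x$ such that $u(\cdot,z)$ increases on $[a,x]$ and $u(a,z)<0<u(x,z+\ell)$. By \eqref{Q}, no later crossing can occur. Hence there are exactly two.
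\end{proof}

In this setting we write $w=w_+$ and define $w(z)$ and $P(z)$ as before. Then \eqref{conv} and \eqref{first} hold.

\section{The main estimate}

We use the coordinates $y=-\alpha x_1+kz/c$ and $\zeta=kx_1/c+\alpha z$ in the $(x_1,z)$-plane. Then $\Pi_+=\Phi(y)$, and the linearized operator is
\[
\mathcal L=A-f'(\Pi_+)=\sLap-k\p_y-c\alpha\,\p_\zeta-f'(\Phi(y)).
\]
Let $S$ be the strip $\{\Phi(y)\in J\}$, and write $V_h(y,\zeta)=V(y,\zeta+h)-V(y,\zeta)$.

\begin{lem}[Liouville theorem]\label{liou}
Let $V(y,\zeta)$ be continuous, with $\kappa V\in L^1$, $V(0)=0$ and $\mathcal LV=F(y)$, where $F$ is bounded. Assume that $V_h$ is bounded on $S$ for every $h$.
\begin{enumerate}
\item If $F\equiv0$, then $V\equiv0$.
\item If $k=0$, then $V=\gamma\zeta\Phi'(y)+\psi(y)$, where $\gamma=\int F|\Phi'|\big/\big(c\int\Phi'^2\big)$ and $\psi$ is determined by $F$.
\end{enumerate}
\end{lem}

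\begin{proof}
We first show, by the argument of Choquet and Deny, that a solution of $\mathcal LW=0$ with $\kappa W\in L^1$ which is bounded on $S$ is a multiple of $\Phi'$. By Lemma \ref{lin}(c) and (a), $W$ is bounded and uniformly continuous. Fix $h$ and let $a=\sup_SW_h/|\Phi'|$. By Lemma \ref{lin}(d), $W_h\le a|\Phi'|$ everywhere. Translating in $\zeta$ along a maximizing sequence gives a bounded solution $\hat W$ for which $a|\Phi'|-\hat W_h$ is nonnegative and vanishes somewhere. By Lemma \ref{lin}(b), $\hat W_h\equiv a|\Phi'|$. As $\hat W$ is bounded, $a=0$. Since $h\in\R$ is arbitrary, $W$ is independent of $\zeta$. Then $W/|\Phi'|$ attains its minimum on $S$, and Lemma \ref{lin}(d) and (b) show that it is constant.

Applying this to $V_h$ gives $V_h=a(h)\Phi'$. The function $a$ is additive and continuous, so $V=\gamma\zeta\Phi'+\psi(y)$ for some $\gamma$. The function $\kappa\zeta\Phi'$ is integrable, and by oddness $\sLap(\zeta\Phi')=\zeta(-\p^2)^s\Phi'$. Hence
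\[
\mathcal L\psi=F+c\alpha\gamma\,\Phi',
\]
and $\psi$ is bounded by Lemma \ref{lin}(c).

Let $F\equiv0$. Changing the sign of $V$ if necessary, we have $\mathcal L\psi\ge0$. Subtract from $\psi$ the multiple of $|\Phi'|$ that touches it from below on $S$. By Lemma \ref{lin}(d) and (b), the difference vanishes identically. Hence $\gamma=0$, and $\psi=0$ because $\psi(0)=0$. This proves (1), which also shows that $F$ determines $V$.

If $k=0$, then $\mathcal L$ is symmetric on functions of $y$. Integrating against $\Phi'$ gives the value of $\gamma$.
\end{proof}

We compare $u$ with functions $\ut_j$ in one of two situations:
\begin{itemize}
\item $u$ is an axially symmetric front, and $\ut_j$ is radial and nondecreasing in $r$;
\item $u$ is as in Proposition \ref{plane}, and $\ut_j$ is its reflection in a vertical line.
\end{itemize}
Define $\wt_j$ from $\ut_j$ as $w$ was defined from $u$. Let $Z_j\to\infty$ and $P_j=P(Z_j)$.

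The sections $\{u(\cdot,z)<\lambda\}$ and $\{\ut_j(\cdot,z)<\lambda\}$ are concentric balls in the first situation. In the second they are intervals of equal length, provided that $z\ge Z_0$. A sphere in $\R^{n-1}$ meets a ball of radius $t$ in a set of $(n-2)$-dimensional measure at most $Ct^{n-2}$. So the layer cake formula gives, for each such $z$ and all $R\ge0$,
\begin{equation}\label{slice}
\int_{\{x:\,|X-P_j|\ge R\}}|T(u)-T(\ut_j)|\,\kappa(X-P_j)\,dx\le\frac{C\int_J|w-\wt_j|(z,\lambda)\,d\lambda}{(1+R+|z-Z_j|)^{2+2s}} .
\end{equation}

\begin{prop}[Main estimate]\label{key}
Let $0<\eps_j\to0$. Assume that $A\ut_j=f(\ut_j)-\eps_jF_j$ and that $\ut_j(\cdot+P_j)\to\Pi_+$ in $C^1_{\rm loc}$. Assume that the $F_j$ are uniformly bounded and that $F_j(\cdot+P_j)\to F(y)$ locally uniformly. Put
\[
D_j(h,\lambda)=\eps_j^{-1}(w-\wt_j)(Z_j+h,\lambda),
\]
and suppose that, for all $\lambda\in J$:
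\begin{itemize}
\item[(H1)] $D_j(0,0)=0$, and $|D_j(h,\lambda)|\le C\langle h\rangle$ for $h\ge-Z_j/2$;
\item[(H2)] $\limsup_j|D_j(h,\lambda)-D_j(h',\lambda)|\le C$ whenever $|h-h'|\le1$;
\item[(H3)] $\int_{\{z\le Z_j/2\}}|T(u)-T(\ut_j)|\,\kappa(X-P_j)\,dX=o(\eps_j)$.
\end{itemize}
If $F\equiv0$, then $D_j\to0$ locally uniformly on $\R\times J$. If $k=0$, then $D_j\to\gamma h+d(\lambda)$ locally uniformly, with $\gamma$ as in Lemma \ref{liou} and $d$ determined by $F$.
\end{prop}

\begin{proof}
Let $v_j=\eps_j^{-1}(u-\ut_j)(\cdot+P_j)$ and $g_j=\eps_j^{-1}|T(u)-T(\ut_j)|(\cdot+P_j)$. Then $Av_j=b_jv_j+F_j(\cdot+P_j)$, where $b_j$ is uniformly bounded and tends locally uniformly to $f'(\Pi_+)$. By \eqref{slice}, (H1) and (H3),
\[
\limsup_j\int_{|X|\ge R}g_j\kappa\le C\int_\R\frac{\langle h\rangle\,dh}{(1+R+|h|)^{2+2s}}\le C(1+R)^{-2s}.
\]
By \eqref{trunc} and Lemma \ref{lin}(c), $|v_j|\le C\kappa*g_j+C$. The integral $\int_{|X|\ge R}\kappa(X)\kappa(X-Y)\,dX$ is at most $C\kappa(Y)$, and it tends to zero uniformly in $Y$ as $R\to\infty$. Therefore $\kappa v_j$ is bounded in $L^1$, and
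\[
\lim_{R\to\infty}\limsup_j\int_{|X|\ge R}\kappa|v_j|=0.
\]
By Lemma \ref{lin}(a), a subsequence of $v_j$ converges locally uniformly and in $L^1(\kappa\,dX)$ to a solution of $\mathcal LV=F$, with $V(0)=0$. If $n\ge3$, then $v_j$ is invariant under rotations about an axis whose distance from the origin tends to infinity. So in all cases $V$ depends only on $(x_1,z)$.

Let $Y(h,\lambda)$ be the point of the $(x_1,z)$-plane at height $h$ where $\Pi_+=\lambda$. At height $z=Z_j+h$ we have $u(we_1,z)=\lambda=\ut_j(\wt_je_1,z)$. The mean value theorem gives
\[
v_j\big((we_1,z)-P_j\big)=-D_j(h,\lambda)\big(\p_{x_1}\Pi_+(Y(h,\lambda))+o(1)\big).
\]
Hence $D_j$ converges locally uniformly to $V/(\alpha\Phi')$, evaluated at $Y(h,\lambda)$. By (H2), each $V_h$ is bounded on $S$. Lemma \ref{liou} identifies the limit, which is therefore the same for all subsequences.
\end{proof}

For a continuous function $\xi$ on $[Z_0,\infty)\times J$, define
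\[
\omega_\xi(z)=\max\big\{|\xi(z',\lambda)-\xi(z,0)|:\ z\le z'\le z+1,\ \lambda\in J\big\}.
\]

\begin{lem}[Choice of the blow-up points]\label{select}
Suppose that $\omega_\xi(z)\to0$ as $z\to\infty$. Then either $\xi(z,\lambda)$ converges to a constant, uniformly in $\lambda$, or there are $Z_j\to\infty$ such that $\omega_j=\omega_\xi(Z_j)$ satisfies $Z_j^{1+s}\omega_j\to\infty$ and
\begin{align}
\omega_\xi(z)\le C\omega_j,\quad |\xi(z,\lambda)-\xi(Z_j,0)|&\le C\omega_j\langle z-Z_j\rangle&&\text{for }z\ge Z_j/2,\label{near}\\
|\xi(z,\lambda)-\xi(Z_j,0)|&\le C\omega_jZ_j^{1+s}&&\text{for }Z_0\le z\le Z_j.\label{far}
\end{align}
\end{lem}

\begin{proof}
If $z^{1+s}\omega_\xi(z)$ is bounded, then $\xi$ converges. Otherwise, let $Z_j$ maximize $\omega_\xi(z)/(z^{-1-s}+1/j)$. The maxima tend to infinity, so $Z_j\to\infty$ and $Z_j^{1+s}\omega_j\to\infty$. Moreover $\omega_\xi(z)\le\omega_j\max\{1,(Z_j/z)^{1+s}\}$. Summing over unit steps gives \eqref{near} and \eqref{far}.
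\end{proof}

\section{The shape of the balanced front}

\begin{prop}\label{law}
Let $k=0$, and let $u$ be an axially symmetric front. As $Z\to\infty$, locally uniformly in $(h,\lambda)\in\R\times J$,
\begin{align}
w(Z+h,\lambda)&=w(Z)-\Phi^{-1}(\lambda)+\vartheta(w(Z))\big(\gamma h+d(\lambda)+o(1)\big),\label{law1}\\
\p_zw(Z+h,\lambda)&=(\gamma+o(1))\,\vartheta(w(Z)).\label{law2}
\end{align}
Here $\vartheta$ and $\gamma$ are those of Theorem \ref{main3}, and $d$ does not depend on $u$.
\end{prop}

\begin{proof}
Let $\xi=w(z,\lambda)+\Phi^{-1}(\lambda)$. By \eqref{first}, $\omega_\xi\to0$. We take $Z_0$ so large that $\vartheta$ is decreasing on $[w(Z_0),\infty)$.

Given $Z_j\to\infty$, put $\rho_j=w(Z_j)$, and let $\ut_j=\Psi_{\rho_j}$ be the cylindrical layer of Appendix \ref{appB}. Then $w-\wt_j=\xi-\xi(Z_j,0)$ for $z\ge Z_0$. We claim that Proposition \ref{key} applies, with $F_j=E_{\rho_j}/\eps_j$, whenever $\eps_j\to0$, the ratio $\vartheta(\rho_j)/\eps_j$ converges, and
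\begin{equation}\label{cond}
\omega_\xi(z)\le C\eps_j\qquad\text{for all }z\text{ with }w(z)\ge\rho_j/2 .
\end{equation}

The hypotheses on $F_j$ follow from Lemma \ref{cyl}. Define $z_j$ by $w(z_j)=\rho_j/2$. By \eqref{cond},
\[
|w-\wt_j|(z,\lambda)\le C\eps_j\langle z-Z_j\rangle\qquad\text{for }z\ge z_j.
\]
In particular $\rho_j\le C\eps_j\langle z_j-Z_j\rangle$. For $z\le z_j$ both radii are at most $2\rho_j$, so the bound holds for all $z\in\R$. This gives (H1), and also (H3) by \eqref{slice}. Since $w'\to0$, we have $Z_j-z_j\to\infty$, and (H2) follows from \eqref{cond}. The claim is proved.

Suppose that $\omega_\xi/\vartheta(w)$ is unbounded. Let $Z_j$ maximize $\omega_\xi(z)/(\vartheta(w(z))+1/j)$, and put $\eps_j=\omega_\xi(Z_j)$. Then $Z_j\to\infty$ and $\vartheta(\rho_j)/\eps_j\to0$. Condition \eqref{cond} holds because $\vartheta(\rho/2)\le4\vartheta(\rho)$. Thus $F\equiv0$ and $D_j\to0$. But $\max_{[0,1]\times J}|D_j|=1$, a contradiction.

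Hence $\omega_\xi\le C\vartheta(w)$, and the claim applies to any $Z_j\to\infty$ with $\eps_j=\vartheta(\rho_j)$. Together with Lemma \ref{cyl}, this proves \eqref{law1}.

Finally, $\p_zw=-u_z/u_r$ on the level sets. By Lemma \ref{lin}(a) and \eqref{harnack}, the functions $u_z(\cdot+P_j)/u_z(P_j)$ are locally equicontinuous and locally bounded above and below by positive constants. So a subsequence of $\p_zw(Z_j+h,\lambda)/w'(Z_j)$ converges locally uniformly to a positive function. Integrating in $h$ and comparing with \eqref{law1} gives \eqref{law2}.
\end{proof}

\section{Proof of the main results}

Theorem \ref{main3} follows from \eqref{first} if $k>0$. If $k=0$, it follows from \eqref{law2} by integration. These statements hold for every axially symmetric front.

\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{axi} and \ref{exist}, only uniqueness remains. Let $u$ and $\ut$ be axially symmetric fronts, with radii $w$ and $\wt$. Enlarging $Z_0$, we define $\tau$ on $[Z_0,\infty)\times J$ by
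\[
\wt(z+\tau(z,\lambda),\lambda)=w(z,\lambda).
\]
Put $\sigma(z)=k/(c\alpha)$ if $k>0$, and $\sigma(z)=\gamma\vartheta(\wt(z))$ if $k=0$. By \eqref{first} and \eqref{law2}, for large $z$ the function $\sigma$ is nonincreasing and regularly varying, and
\begin{equation}\label{sigma}
\p_z\wt(z,\lambda)=(1+o(1))\,\sigma(z),\qquad\wt(z,\lambda)\le Cz\sigma(z).
\end{equation}
The expansions \eqref{first} and \eqref{law1} are the same for $u$ at height $Z$ and for $\ut$ at height $\tilde Z=Z+\tau(Z,0)$. Hence $w(Z+h,\lambda)-\wt(\tilde Z+h,\lambda)=o(\sigma(\tilde Z))$ locally uniformly. By \eqref{sigma}, $\omega_\tau\to0$. In particular $\tau=o(z)$.

\emph{Step 1. The shift $\tau$ converges.} Otherwise, take $Z_j$ and $\omega_j$ from Lemma \ref{select}. Put
\[
\tau_j=\tau(Z_j,0),\qquad\ut_j=\ut(\cdot+\tau_je),\qquad\eps_j=\omega_j\sigma(Z_j),\qquad F_j=0.
\]
Then
\[
(w-\wt_j)(z,\lambda)=\int_{z+\tau_j}^{z+\tau(z,\lambda)}\p_z\wt(t,\lambda)\,dt .
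\]
If $z\ge Z_j/2$ and $j$ is large, then $t\ge Z_j/4$ in this integral, so the integrand is at most $C\sigma(Z_j)$. Thus \eqref{near} gives (H1). Moreover, locally uniformly,
\[
D_j(h,\lambda)=(1+o(1))\,\frac{\tau(Z_j+h,\lambda)-\tau_j}{\omega_j}.
\]
This gives (H2), and shows that $\max_{[0,1]\times J}|D_j|\to1$.

To check (H3), let $B_j=C_0+\max_{[Z_0,Z_j]\times J}|\tau-\tau_j|$. Then $B_j=o(Z_j)$, and $B_j\le C\omega_jZ_j^{1+s}$ by \eqref{far}. For all $z\le Z_j$, both $w(z,\lambda)$ and $\wt_j(z,\lambda)$ lie between $\wt(z+\tau_j-B_j,\lambda)$ and $\wt(z+\tau_j+B_j,\lambda)$. For $z\ge Z_0$ this is the definition of $\tau$. For $z\le Z_0$ it holds if $C_0$ is large, because $w$ and $\wt$ are nondecreasing and vanish for very negative $z$. Consequently
\[
\int_{-\infty}^{Z_j/2}|w-\wt_j|(z,\lambda)\,dz\le2B_j\,\wt(Z_j,\lambda)\le C\eps_jZ_j^{2+s}.
\]
By \eqref{slice}, the integral in (H3) is $O(\eps_jZ_j^{-s})$. Proposition \ref{key} now gives $D_j\to0$, a contradiction.

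\emph{Step 2. Sliding.} After translating $\ut$, we may assume that $\tau\to0$. Write $\ut^t=\ut(\cdot+te)$. For each $t'>0$ there is $Z(t')$ such that $T(\ut^t)\le T(u)$ in $\{z\ge Z(t')\}$ for all $t\ge t'$. By Lemma \ref{comp}, for such $t$ we have $\ut^t\le u$ as soon as $T(\ut^t)\le T(u)$ on the compact set
\[
K(t')=\{u\le1-\delta\}\cap\{z\le Z(t')\}.
\]
This is the case for large $t$. Let $t_*$ be the least $t\ge0$ with $\ut^t\le u$. If $t_*>0$, then $\ut^{t_*}\not\equiv u$ because $\tau\to0$. Hence $\ut^{t_*}<u$, and the inequality persists on $K(t_*/2)$ for slightly smaller $t$, a contradiction. Thus $\ut\le u$. Exchanging the two fronts gives $\ut=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{planar}, $c\ge k$, and $u$ is planar if $c=k$. A planar front requires $k>0$, since $u_z<0$. So let $c>k$ and let $u$ be as in Proposition \ref{plane}. Put $\xi=w_++w_-$. Since $\Pi_+$ and $\Pi_-$ are mirror images, $\omega_\xi\to0$.

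\emph{Step 1. The function $\xi$ converges.} Otherwise, take $Z_j$ and $\omega_j$ from Lemma \ref{select}. Put $\xi_j=\xi(Z_j,0)$, $\ut_j(x,z)=u(\xi_j-x,z)$, $\eps_j=\omega_j$ and $F_j=0$. Then $w-\wt_j=\xi-\xi_j$, so (H1) and (H2) follow from \eqref{near}.

By \eqref{slice} and \eqref{far}, the region $\{Z_0\le z\le Z_j/2\}$ contributes $O(\omega_jZ_j^{-s})$ to (H3). In $\{z\le Z_0\}$ the integrand is supported in a set of bounded area, by \eqref{cpt}. This region contributes $O(Z_j^{-2-2s})=o(\omega_j)$. So $D_j\to0$ by Proposition \ref{key}, whereas $\max_{[0,1]\times J}|D_j|=1$. This is a contradiction.

\emph{Step 2. Moving planes.} After a translation, $\xi\to0$. For $t>0$ let $u^t(x,z)=u(2t-x,z)$, $v^t=u-u^t$ and $H_t=\{x>t\}$. We have $Av^t=bv^t$, where $b$ is symmetric about $\p H_t$. Fix $M>\max\{\mu,\|b\|_\infty\}$.

The heat kernel of $A$ (Appendix \ref{appA}) is even in $x$, with negative $x$-derivative for $x>0$. So on functions that are odd about $\p H_t$, the operators $e^{-A}$ and $(A+M)^{-1}$ act through positive kernels on $H_t$, dominated by the original kernels. This has two consequences.
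\begin{itemize}
\item[(a)] If $T(u)\ge T(u^t)$ in $H_t$, then $v^t\ge0$ in $H_t$. Indeed, $b\le-\mu$ on $H_t\cap\{v^t<0\}$, so the identity $v^t=(A+M)^{-1}((b+M)v^t)$ gives $\sup_{H_t}(v^t)_-\le(1-\mu/M)\sup_{H_t}(v^t)_-$.
\item[(b)] If $v^t\ge0$ in $H_t$ and $v^t\not\equiv0$, then $v^t>0$ in $H_t$ and $\p_xv^t>0$ on $\p H_t$. Indeed, $v^t\ge e^{-M}e^{-A}v^t$ in $H_t$ by \eqref{duhamel}.
\end{itemize}

Given $t'>0$, choose $Z(t')\ge Z_0$ such that $\xi\le2t'$ for $z\ge Z(t')$. Let $t\ge t'$, $x>t$ and $z\ge Z(t')$. If $u(x,z)<\lambda\in J$, then $w_-\le2t-w_+<2t-x<x<w_+$, and so $u^t(x,z)<\lambda$. Hence $T(u)\ge T(u^t)$ in $H_t\setminus K(t')$, where $K(t')=\{u\le1-\delta\}\cap\{z\le Z(t')\}$ is compact. By (a), $v^t\ge0$ in $H_t$ for all large $t$.

Let $t_*\ge0$ be the least number such that this holds for all $t>t_*$, and suppose that $t_*>0$. Then $v^{t_*}\not\equiv0$, because $\xi\to0\neq2t_*$. By (b) and compactness, $v^t\ge0$ on $H_t\cap K(t_*/2)$ for $t$ near $t_*$. By (a), this contradicts the choice of $t_*$. So $t_*=0$.

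The same argument applies to $u(-x,z)$. Therefore $u$ is even and nondecreasing in $|x|$. It is an axially symmetric front, and Theorem \ref{main1} shows that it is a translate of $U_c$.
\end{proof}

\appendix

\section{Properties of the linear operator}\label{appA}

Let $p_t$ be the heat kernel of $\sLap$. It is a mixture of centered Gaussians. It is comparable to $t(t^{1/2s}+|X|)^{-n-2s}$ \cite{BG}, and $|\nabla p_t|\le Ct^{-1/2s}p_t$ \cite{BJ}. The semigroup $e^{-tA}$ is convolution with $p_t(\cdot+cte)$. Hence the kernel of $e^{-A}$ is comparable to $\kappa$, and
\begin{equation}\label{kern}
\kappa*\kappa\le C\kappa,\qquad e^{-tA}\kappa\le C(1+t)^C\kappa .
\end{equation}

\begin{lem}\label{lin}
Let $v$ be continuous with $\kappa v\in L^1$. Suppose that $Av=bv+F$ in the sense of distributions, with $|b|\le M$ and $F$ bounded. The constants below depend only on $n,s,c,M$ and $\mu$.
\begin{itemize}
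\item[(a)] $|v(X)|+[v]_{C^s(B_1(X))}\le C\big(\kappa*|v|(X)+\|F\|_\infty\big)$.
\item[(b)] If $v\ge0$ and $F\ge0$, then $v\ge C^{-1}\kappa*v$. In particular $v>0$ or $v\equiv0$.
\item[(c)] If $b|v|\le-\mu|v|+g$ with $g\ge0$ and $\kappa g\in L^1$, then $|v|\le C(\kappa*g+\|F\|_\infty)$.
\item[(d)] If $F\ge0$, and $b\le-\mu$ on $\{v<0\}$, then $v\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{kern}, the semigroup acts on $L^1(\kappa\,dX)$ with polynomial growth. For all $m\in\R$ and $t>0$, Duhamel's formula reads
\begin{equation}\label{duhamel}
v=e^{-t(A+m)}v+\int_0^te^{-t'(A+m)}\big((b+m)v+F\big)\,dt'.
\end{equation}
Taking $m=M$ and $t=1$ gives (b).

Iterating \eqref{duhamel} with $m=0$ gives $|v|\le e^M(e^{-A}|v|+\|F\|_\infty)\le C\varrho$, where $\varrho=\kappa*|v|+\|F\|_\infty$. If $|g|\le\varrho$, $t\le1$ and $|X-X'|\le2$, then
\[
|e^{-tA}g(X)-e^{-tA}g(X')|\le C\min\{1,t^{-1/2s}|X-X'|\}\,\varrho(X)\le Ct^{-1/2}|X-X'|^s\varrho(X).
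\]
Inserting this in \eqref{duhamel} proves (a).

In case (c), Kato's inequality gives $(A+\mu)|v|\le g+|F|$. So $|v|\le G*(g+|F|)$, where $G$ is the kernel of $\int_0^\infty e^{-t(A+\mu)}dt$. By \eqref{kern}, $\kappa*G\le C\kappa$, and (a) completes the proof of (c). In case (d), Kato's inequality gives $(A+\mu)v_-\le0$, so $v_-=0$.
\end{proof}

For positive solutions with $F=0$, parts (a) and (b) yield the global Harnack inequality
\begin{equation}\label{harnack}
v(X)\le C\langle X-Y\rangle^{n+2s}v(Y)\qquad\text{for all }X,Y\in\R^n.
\end{equation}

Since the drift only translates the kernel, the operator $\int_0^1e^{-tA}dt$ gains any number of derivatives less than $2s$ in the H\"older scale, also when $s\le1/2$. By bootstrapping, solutions of \eqref{eq} and \eqref{pin} are uniformly bounded in $C^{2,\beta}(\R^n)$ for every $\beta<\min\{1,2s\}$.

\section{The fractional Laplacian of a cylindrical layer}\label{appB}

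Let $k=0$ and $m=n-1$. Fix a smooth radial function $q\ge|x|$ on $\R^m$, nondecreasing in $|x|$ and equal to $|x|$ for $|x|\ge1$. Put
\[
\Psi_\rho=\Phi(\rho-q),\qquad E_\rho=f(\Psi_\rho)-\sLap\Psi_\rho .
\]

\begin{lem}\label{cyl}
For large $\rho$ we have $|E_\rho|\le C\vartheta(\rho)$. If $\rho\to\infty$ and $\rho-|x|\to y$, then $E_\rho(x)/\vartheta(\rho)\to F(y)$, where $\int F|\Phi'|=c\gamma\int\Phi'^2$ with $\gamma$ as in Theorem \ref{main3}.
\end{lem}

\begin{proof}
By Theorem \ref{1D} and Lemma \ref{lin}(a) applied to $\Phi'$, the $C^{1,s}$ norm of $\Psi_\rho+1$ in $B_{3\rho/4}$ is $O(\rho^{-2s})$. Since $1+s>2s$, this gives $|E_\rho|\le C\rho^{-2s}\le C\vartheta(\rho)$ in $B_{\rho/2}$.

Let $x=re_1$ with $r\ge\rho/2$. The planar layer $\xi\mapsto\Phi(\rho-\xi_1)$ is a solution, and it touches $\Psi_\rho$ from below at $x$. Therefore
\[
E_\rho(x)=C_{m,s}\int_{\R^m}\frac{\Psi_\rho(\xi)-\Phi(\rho-\xi_1)}{|\xi-x|^{m+2s}}\,d\xi=C_{m,s}\int_\R|\Phi'(\rho-a)|\,I(r,a)\,da,
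\]
where $I(r,a)=\int_{\{\xi_1<a<q(\xi)\}}|\xi-re_1|^{-m-2s}d\xi$. If $a\notin[r/2,2r]$, the domain is at distance at least $r/2$ from $x$, so $I\le Cr^{-2s}$. If $a\in[r/2,2r]$, then $I=r^{-2s}i(a/r)$, where
\[
i(t)=\int_{\{\xi_1<t<|\xi|\}}|\xi-e_1|^{-m-2s}\,d\xi .
\]
This function is bounded on $[1/2,2]$ away from $t=1$. For $m=1$ it equals $(1+t)^{-2s}/(2s)$.

Let $m\ge2$ and $t\to1$. Near $e_1$ the domain is the layer $\sqrt{t^2-|\xi'|^2}<\xi_1<t$. Its thickness is $(1+O(|\xi'|^2))|\xi'|^2/(2t)$, and on it $|\xi-e_1|^2=(1+O(|\xi'|))\big((t-1)^2+|\xi'|^2\big)$. Hence $i(t)\to H/2$ if $s<1/2$. If $s\ge1/2$, then
\[
i(t)\sim\frac12\int_{|\xi'|<1}\frac{|\xi'|^2\,d\xi'}{((t-1)^2+|\xi'|^2)^{\frac m2+s}} .
\]
Evaluating this integral, we find
\[
C_{m,s}\,i(t)\sim\frac{n-2}{2\pi}\log\frac1{|t-1|}\quad\Big(s=\frac12\Big),\qquad
C_{m,s}\,i(t)\sim\frac{(n-2)C_{1,s}}{2(2s-1)}|t-1|^{1-2s}\quad\Big(s>\frac12\Big).
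\]

Since $\Phi'$ is bounded and $\int|\Phi'|=2$, these estimates give $|E_\rho|\le C\vartheta(\rho)$. They also give the convergence, with
\[
F=C_{m,s}H,\qquad F=\frac{n-2}\pi,\qquad F(y)=\frac{(n-2)C_{1,s}}{2(2s-1)}\int\frac{|\Phi'(y')|\,dy'}{|y-y'|^{2s-1}}
\]
in the three cases of Theorem \ref{main3}. The value of $\int F|\Phi'|$ follows. In the last case we use the identity
\[
\|\Phi\|_{\dot H^s}^2=\frac{C_{1,s}}{2s(2s-1)}\iint\frac{\Phi'(y)\Phi'(y')}{|y-y'|^{2s-1}}\,dy\,dy'.\qedhere
\]
\end{proof}

\end{document}
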